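\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\title{Mirror symmetry for covers of arbitrary nilpotent orbits\\ and conjugacy classes of types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Est}{{\rm E}_{\rm st}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
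\maketitle

\begin{abstract}
Fu, Ruan and Wen proved that dual parabolic covers of Richardson orbits in types $B_n$ and $C_n$ have equal stringy E-functions. We remove the hypotheses on both the orbit and the equivariant cover. Every equivariant cover of every conjugacy class of $\Sp_{2n}$ or $\SO_{2n+1}$ has an explicit mirror, which is a cover of a conjugacy class of the dual group equipped with a B-field of order at most two. This includes all nilpotent orbits, special or not. The normalization of a nilpotent orbit closure always has a mirror without B-field, but an example in $\mathfrak{sp}_8$ shows that B-fields are needed for other covers. These results follow from a closed formula for all the stringy E-functions involved.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from special nilpotent orbits}

Springer duality matches the special nilpotent orbits of the Langlands dual groups $\Sp_{2n}$ and $\SO_{2n+1}$. Fu, Ruan and Wen \cite{FRW} proposed that it lifts to a mirror symmetry between equivariant finite covers of the orbit closures. Here two varieties form a mirror pair if their stringy E-functions \cite{Ba} agree.

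Their main theorem \cite[Theorem 1.3]{FRW} establishes this for the covers of Richardson orbits obtained from $T^*(G/P)$ and $T^*({}^LG/{}^LP)$ by Stein factorization. These covers have crepant resolutions, which makes their E-functions accessible. The Richardson case was later extended to parabolic Hitchin systems in \cite{WWW}. For certain covers of the other special orbits, mirror symmetry is \cite[Conjecture 1.10]{FRW}. For non-special orbits, even the formulation is left open there. The aim of this paper is to formulate and prove mirror symmetry for all orbits and all equivariant covers.

\subsection{Motivation from surface operators}

The smallest non-special orbit shows that one has to leave the nilpotent cone.

\begin{example}\label{e.min}
The minimal orbit closure of $\mathfrak{sp}_{2n}$ is $\C^{2n}/\pm1$. For $n\geq3$, no nilpotent orbit of $\mathfrak{so}_{2n+1}$ has dimension $2n$, but the semisimple class $\SO_{2n+1}/{\rm O}_{2n}$ does. With $q=uv$, we have
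$$
\Est(\C^{2n}/\pm1)=q^{2n}+q^n={\rm E}(\SO_{2n+1}/\SO_{2n}),\qquad {\rm E}(\C^{2n})=q^{2n}={\rm E}(\SO_{2n+1}/{\rm O}_{2n}).
$$
\end{example}

The idea that duality mixes unipotent and semisimple classes is due to Gukov and Witten \cite{GW}. Wyllard \cite{Wy} proposed duals for all rigid unipotent classes. Both papers observe that the rigid classes of the two groups do not match; a recent proposal involving non-rigid classes is \cite{Ex}. These proposals are tested on discrete invariants such as dimensions and symbols. We work with arbitrary conjugacy classes, identifying nilpotent orbits with unipotent classes by the exponential map. Following Hausel and Thaddeus \cite{HT}, we also allow a twist by a Brauer class.

\subsection{Covers and B-fields}

Let $G$ be a complex symplectic or special orthogonal group and $C\subset G$ a conjugacy class. Let $\lambda^+$ and $\lambda^-$ be its Jordan types at the eigenvalues $1$ and $-1$. A positive integer is \emph{good} if it is even in the symplectic case, or odd in the orthogonal case. Otherwise it is \emph{bad}. The rows of $\lambda^+$, or of $\lambda^-$, having one given good length form a \emph{block}. Let $I$ be the set of nonempty blocks.

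Up to connected factors, the reductive centralizer of $g\in C$ in the full isometry group is a product of orthogonal groups, one for each block. Hence $A=\pi_0(G_g)$ is $\F_2^I$ in the symplectic case, and the subgroup of vectors of even weight in the orthogonal case. The $i$-th orthogonal group defines a homogeneous orthogonal bundle $E_i$ on $C$, whose rank is the number of rows of the block. Let $\delta_i$ be its discriminant and $w_i\in{\rm Br}(\C(C))$ its Hasse invariant. For a diagonal form with entries $d_j$, these are $\prod d_j$ and the sum of quaternion symbols $\sum_{j<k}(d_j,d_k)$.

A \emph{twisted cover} is a quadruple $(C,\epsilon,H,\omega)$, where $\epsilon\in\F_2^I$ vanishes on blocks with one row, $H\subset A$ is a subgroup, and $\omega$ is an alternating form on $H$. It defines a pair $(X,\beta)$. The variety $X$ is the normalization of $\overline C$ in the equivariant cover given by $H$, and the \emph{B-field} is
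$$
\beta=\sum_i\epsilon_iw_i+\sum_{i<j}\omega_{ij}(\delta_i,\delta_j)\in{\rm Br}(\C(X)).
$$
Here $(\omega_{ij})$ is any alternating extension of $\omega$ to $\F_2^I$. The choice is irrelevant, since $\prod\delta_i^{r_i}$ is a square on $X$ for $r\in H^\perp$. The twisted stringy E-function $\Est(X,\beta)$ is defined in Section \ref{s.twisted}. Taking $\epsilon=0$ and $\omega=0$ gives all equivariant covers of $C$ with Batyrev's function $\Est(X)$.

\subsection{Mirror symmetry for all covers}

Our main theorem is the following.

\begin{theorem}\label{t.mirror}
Let $G$ be one of $\Sp_{2n}$ and $\SO_{2n+1}$, and let ${}^LG$ be the other.
\begin{itemize}
\item[(1)] For every twisted cover $(X,\beta)$ of a conjugacy class of $G$, the twisted cover $({}^LX,{}^L\beta)$ for ${}^LG$ constructed in Section \ref{s.map} satisfies
$$
\dim X=\dim{}^LX,\qquad \Est(X,\beta)=\Est({}^LX,{}^L\beta).
$$
\item[(2)] For every nilpotent orbit $\cO$, special or not, the mirror of the untwisted normalization of $\overline\cO$ has ${}^L\beta=0$.
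\end{itemize}
\end{theorem}

The construction attaches to $(C,\epsilon)$ a $2\times2$ array of finite sets of integers, called chains, and transposes the array. On the classes for which $\lambda^+$ and $\lambda^-$ skip no good length, it is a bijection between the twisted covers for $G$ and those for ${}^LG$. Rigid special orbits have only one nontrivial chain, and this particular case yields \cite[Conjecture 1.10]{FRW}. See Section \ref{s.special}, where we also correct a discrepancy computation in \cite{FRW}.

\subsection{A closed formula and the necessity of B-fields}

Theorem \ref{t.mirror} rests on a computation of both sides. In Section \ref{s.chains} we define, besides the four chains, a multiset $\pi(C)$, an $\F_2$-vector space $\V=\bigoplus_M\V_M$ with one summand for each chain, and a linear map $\iota:\V\to A\oplus A^*$. Put
$$
L(H,\omega)=\{(\nu,r)\in A\oplus A^*\mid \nu\in H,\ r|_H=\omega(\nu,\cdot)\}.
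$$
The rational functions $\Phi_M(x)\in\mathbb Q(q)$, for $x\in\V_M$, are given by \eqref{e.Phi}. They do not depend on the type of $G$.

\begin{theorem}\label{t.formula}
For every twisted cover of a conjugacy class of $G=\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$,
$$
\Est(X,\beta)=\frac{q^{\dim C-\dim G}\,{\rm E}(G)}{\prod_{c\in\pi(C)}\prod_{j=1}^c(1-q^{-j})}\ \sum_{\substack{x\in\V\\ \iota(x)\in L(H,\omega)}}\ \prod_M\Phi_M(x_M).
$$
\end{theorem}

One might hope that Theorem \ref{t.mirror}(2) holds for all covers of nilpotent orbits. This is false, whatever mirror map is used.

\begin{proposition}\label{p.negative}
Let $X\to\overline\cO$ be given by the universal cover of $\cO=\cO_{[4,2,1^2]}\subset\mathfrak{sp}_8$. No equivariant cover of a conjugacy class of $\SO_9$ has untwisted stringy E-function equal to $\Est(X)$.
\end{proposition}

We do not treat exceptional groups, nor covers that are equivariant only for ${\rm Spin}_{2n+1}$.

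Several ideas in the proof come from earlier work. We compute E-functions by integration over local fields, as in \cite{GWZ}, and use Ranga Rao's description of the measure on a nilpotent orbit \cite{Ra}. For $\epsilon=0$ the chains separate the columns of a partition by parity, as in Wyllard's proposal \cite{Wy}. The general splitting is modelled on Waldspurger's endoscopic induction \cite{Wa}, and the spaces $\V_M$ on Lusztig's description of families \cite{Lu}. The sources for the polynomials in $\Phi_M$ are given in Section \ref{s.exchange}.

The paper is organized as follows. Section \ref{s.chains} contains the combinatorics and the mirror map. In Section \ref{s.exchange} we show that an integral over symmetric matrices splits into two factors. Section \ref{s.proof} proves Theorem \ref{t.formula} and Theorem \ref{t.mirror}(1). Section \ref{s.nilp} returns to nilpotent orbits and proves Theorem \ref{t.mirror}(2) and Proposition \ref{p.negative}.

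Notations: $\equiv$ is congruence modulo $2$, and $|x|$ is the weight of a vector over $\F_2$. We write $\br d=1-q^{-d}$, $\br d!=\br d\br{d-1}\cdots$ and $\br d!!=\br d\br{d-2}\cdots$. These products run over positive arguments, so $\br0!=\br0!!=\br{-1}!!=1$.

\section{Conjugacy classes and chains}\label{s.chains}

\subsection{The two chains of a partition}

A \emph{chain} is a possibly empty set $M=\{a_1<\dots<a_N\}$ of positive integers with $a_j\equiv j$.

Let $\lambda$ be an orthogonal or symplectic partition, so that each bad part has even multiplicity. Let $c_1\geq c_2\geq\cdots$ be its column lengths. Number the rows from the longest, and the blocks $1,\dots,m$ in the same order. Let $e_{2i-1}\leq e_{2i}$ be the indices of the first and last rows of the $i$-th block. In the symplectic case put also $e_{2m+1}=c_1+1$. We call the $e_k$ the \emph{ends} of $\lambda$.

Let $\pi(\lambda)$ be the multiset of the $c_k$ for which $k\leq\lambda_1$ is good and is not a part of $\lambda$. We call $\lambda$ \emph{reduced} if $\pi(\lambda)$ is empty. For every good $k$,
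\begin{equation}\label{e.cols}
(c_{k+1}+1,\,c_k)\ \text{is the pair of ends of a block, or is}\ (c+1,c)\ \text{with}\ c\in\pi(\lambda)\cup\{0\}.
\end{equation}

Let $\epsilon\in\F_2^m$ vanish on the blocks with one row, and put $\epsilon_{m+1}=0$. We distribute the ends into two sets:
\begin{equation}\label{e.rule}
e_k\ \text{goes to}\ M\ \text{if}\ e_k+k+\epsilon_{\lceil k/2\rceil}\equiv|\lambda|,\qquad\text{and to}\ M'\ \text{otherwise}.
\end{equation}

\begin{lemma}\label{l.chains}
\begin{itemize}
\item[(1)] $M$ and $M'$ are chains. If $\lambda$ is orthogonal, then $|M|\equiv|M'|\equiv|\lambda|$. If $\lambda$ is symplectic, then $|M|$ is odd and $|M'|$ is even.
\item[(2)] Every pair of chains with $|M|\equiv|M'|$ (resp.\ with $|M|$ odd and $|M'|$ even) comes from a unique $(\lambda,\epsilon)$ with $\lambda$ reduced and orthogonal (resp.\ symplectic).
\item[(3)] We have $\lfloor|\lambda|/2\rfloor=\sum_k\lfloor e_k/2\rfloor+\sum_{c\in\pi(\lambda)}c$. The centralizer of a nilpotent element of type $\lambda$ has dimension $\sum_k\binom{e_k}2+\sum_{c\in\pi(\lambda)}c^2$.
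\end{itemize}
\end{lemma}
\begin{proof}
(1) The set $\cG$ of indices of rows of good length is a chain, because the other rows come in pairs. The two ends of a block go to the same set exactly when the block has an even number of rows. So, leaving $e_{2m+1}$ aside, each of $M$ and $M'$ arises from $\cG$ by deleting an even number of consecutive elements from each block. The results are chains of size $\equiv|\cG|$. In the orthogonal case $|\cG|\equiv|\lambda|$. In the symplectic case $e_{2m+1}\equiv|\cG|+1$ prolongs either chain, and it goes to $M$ exactly when $|\cG|$ is even.

(2) Merge the chains into a sequence $e_1\leq e_2\leq\cdots$. After $2i$ terms, the numbers of elements taken from the two chains have the same parity, say that of $j$. Hence $e_{2i}\equiv j$ (for $i>0$) and $e_{2i+1}\equiv j+1$. Moreover $e_{2i+2}\not\equiv e_{2i+1}$ exactly when these two terms come from the same chain. Thus the intervals $[e_{2i-1},e_{2i}]$ are disjoint and the gaps before them have even length. Give the rows in the intervals consecutive good lengths, ending with the smallest one, and give the rows in the gaps the adjacent bad lengths. In the symplectic case the rows of length $1$ stop at $e_{2m+1}-1$. This is the unique reduced partition with these ends. The positions of $e_{2i-1}$ and $e_{2i}$ agree with \eqref{e.rule} for exactly one value of $\epsilon_i$ if $e_{2i-1}<e_{2i}$, and for both values otherwise. Finally, $e_{2m+1}$ is the last element of its chain, so it is odd exactly when it lies in $M$.

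(3) By \eqref{e.cols}, $|\lambda|=\sum e_k-\lceil(|M|+|M'|)/2\rceil+2\sum c$. A chain of size $N$ has $\lceil N/2\rceil$ odd elements, which gives the first formula. By \cite[Section 6.1]{CM}, the centralizer has dimension $\sum_{k\ \rm good}\binom{c_k}2+\sum_{k\ \rm bad}\binom{c_k+1}2$. Now apply \eqref{e.cols} again.
\end{proof}

\subsection{Quadratic spaces}

For a chain $M$, let $\V_M\subset\F_2^M$ be the space of vectors of even weight, with the quadratic form
$$
Q_M(x)=|x|/2+\sum_{a\in M}a\,x_a\in\F_2.
$$
To $(\nu,r)\in\F_2^m\oplus\F_2^m$ we attach a vector $\xi$ indexed by the ends:
\begin{equation}\label{e.xi}
\xi_{2i-1}=r_i+\epsilon_i\nu_i+\nu_1+\dots+\nu_{i-1},\qquad \xi_{2i}=\xi_{2i-1}+\nu_i,\qquad \xi_{2m+1}=\nu_1+\dots+\nu_m.
\end{equation}
The last coordinate is present only in the symplectic case. This is a linear bijection onto all vectors in the orthogonal case, and onto those of even weight in the symplectic case. We write $\xi=(x,x')\in\F_2^M\oplus\F_2^{M'}$ according to \eqref{e.rule}.

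\begin{lemma}\label{l.quad}
If $x\in\V_M$ and $x'\in\V_{M'}$, then $\sum_i\nu_ir_i=Q_M(x)+Q_{M'}(x')$.
\end{lemma}
\begin{proof}
We have $\nu_i=\xi_{2i-1}+\xi_{2i}$ and $r_i=\xi_1+\dots+\xi_{2i-1}+\epsilon_i\nu_i$. Hence
$$
\sum_i\nu_ir_i=\sum_{k<l}\xi_k\xi_l+\sum_k(k+\epsilon_{\lceil k/2\rceil})\xi_k,
$$
where the terms containing $\xi_{2m+1}$ add up to zero. The first sum is $\binom{|\xi|}2\equiv|x|/2+|x'|/2$. In the second we may replace the coefficient by $e_k$. Indeed, the difference is constant modulo $2$ on each chain, and $x,x'$ have even weight.
\end{proof}

\subsection{The mirror map}\label{s.map}

Let $(C,\epsilon,H,\omega)$ be a twisted cover. Applying \eqref{e.rule} to $\lambda^+$ and $\lambda^-$ gives an array of chains
$$
\begin{pmatrix}M_+&M'_+\\ M_-&M'_-\end{pmatrix}.
$$
Let $\pi(C)$ consist of $\pi(\lambda^+)$, $\pi(\lambda^-)$ and, for each pair $\{z,z^{-1}\}$ of other eigenvalues, the column lengths of the Jordan type at $z$. Let $\V$ be the orthogonal sum of the four spaces $\V_M$. Inverting \eqref{e.xi} and restricting $r$ to $A$ defines
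$$
\iota:\V\longrightarrow A\oplus A^*.
$$
By Lemma \ref{l.quad}, $\iota$ pulls the split form $(\nu,r)\mapsto r(\nu)$ back to the form of $\V$.

Assume now that $G$ is $\Sp_{2n}$ or $\SO_{2n+1}$. Then $\iota$ is injective. Indeed, the restriction of $r$ matters only for $\SO_{2n+1}$, where it kills $(0,(1,\dots,1))$. This vector corresponds to $\xi=(1,\dots,1)$, which has odd weight on $M_+$. For both groups, $\dim(A\oplus A^*)$ is the total size of the four chains minus $2$.

For $\Sp_{2n}$ the chains of odd size form the first column of the array. For $\SO_{2n+1}$ they form the first row. By Lemma \ref{l.chains}(2), the transposed array therefore defines reduced partitions ${}^L\lambda^\pm$ of the other type, together with ${}^L\epsilon$. Let ${}^LC$ have the Jordan types ${}^L\lambda^\pm$ at $\pm1$ and those of $C$ at its other eigenvalues. In addition, for each $c$ in $\pi(\lambda^+)$ or $\pi(\lambda^-)$, give it a new pair of eigenvalues $z^{\pm1}$ with Jordan type $[1^c]$. The choice of these $z$ will not matter. Then $\pi({}^LC)=\pi(C)$. By Lemma \ref{l.chains}(3), ${}^LC$ is a class of ${}^LG$ and $\dim{}^LC=\dim C$.

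The two arrays have the same space $\V$, which is embedded isometrically in two split quadratic spaces of equal dimension. By Witt's extension theorem there is an isometry
$$
\theta:A\oplus A^*\longrightarrow{}^LA\oplus{}^LA^*\qquad\text{with}\qquad\theta\circ\iota={}^L\iota.
$$
Every maximal totally singular subspace $L\subset A\oplus A^*$ is $L(H,\omega)$ for a unique pair $(H,\omega)$. To see this, take for $H$ the projection of $L$ to $A$. Then $L\cap A^*=H^\perp$, so $L$ is the graph of a map $H\to H^*$, which is alternating. We can thus define $({}^LH,{}^L\omega)$ by
$$
L({}^LH,{}^L\omega)=\theta\big(L(H,\omega)\big).
$$
The \emph{mirror} of $(C,\epsilon,H,\omega)$ is $({}^LC,{}^L\epsilon,{}^LH,{}^L\omega)$. If $\lambda^\pm$ are reduced, no new eigenvalues occur, and the same construction with $\theta^{-1}$ is inverse to this one.

\section{Exchange relations and symmetric matrices}\label{s.exchange}

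In this section $q>1$ is real, $p=q^{-1/2}$ and $z_j=\zeta_j^2$. We put $t_j=p\zeta_j/\zeta_{j+1}$, and $s_i$ denotes the transposition of $i$ and $i+1$.

The relations below are the exchange relations of the six-vertex model. Their minimal solution $\Psi^N$ is known, in another gradation, from the quantum Knizhnik--Zamolodchikov equation; see \cite{RSZ} and the references there. We prove the properties that we need.

\subsection{Admissible polynomials}

Let $U$ have the basis $u_0,u_1$, so that $U^{\otimes N}$ has the basis $u_\sigma$, $\sigma\in\F_2^N$. Let $D_i$ be the operator on the factors $i,i+1$ of $U^{\otimes N}$ with eigenvalues
$$
z_{i+1}-p^2z_i\quad\text{on}\ u_{00},u_{11},\qquad\qquad\zeta_{i+1}\pm p\zeta_i\quad\text{on}\ u_{01}\pm u_{10}.
$$
For $\ell\in\{1,2\}$, a polynomial $P(\zeta_1,\dots,\zeta_N)$ with values in $(U^{\otimes N})^{\otimes\ell}$ is \emph{$\ell$-admissible} if:
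\begin{itemize}
\item[(a)] for each $i$, it is $D_i^{\otimes\ell}$ applied to a polynomial whose components are symmetric in $\zeta_i,\zeta_{i+1}$;
\item[(b)] its component at $(\sigma^1,\dots,\sigma^\ell)$ has parity $\sigma^1_j+\dots+\sigma^\ell_j$ in $\zeta_j$.
\end{itemize}
Each eigenvalue of $D_i^{\otimes\ell}$ is coprime to its transform by $s_i$. So (a) is equivalent to the \emph{exchange relation}
$$
P(s_i\zeta)=R_i^{\otimes\ell}P(\zeta),\qquad R_i=D_i(s_i\zeta)D_i(\zeta)^{-1}.
$$
The operator $R_i$ is regular and invertible off $z_{i+1}=p^{\pm2}z_i$.

\begin{example}\label{e.three}
The polynomials $\Psi^2=\zeta_2u_{01}+p\zeta_1u_{10}$ and
$$
\Psi^3=\zeta_2(z_3-p^4z_1)u_{010}+p\zeta_1(z_3-p^2z_2)u_{100}+p\zeta_3(z_2-p^2z_1)u_{001}
$$
are $1$-admissible. Indeed,
$$
\Psi^3_{010}\pm\Psi^3_{100}=(\zeta_2\pm p\zeta_1)(z_3\mp p^3\zeta_1\zeta_2),\qquad \Psi^3_{010}\pm\Psi^3_{001}=(\zeta_3\pm p\zeta_2)(\zeta_2\zeta_3\mp p^3z_1).
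$$
\end{example}

An \emph{$i$-line} is a line in the lattice of exponents along which only the exponents of $\zeta_i$ and $\zeta_{i+1}$ vary, with constant sum. Put $\mathbf s=u_{01}+u_{10}$.

\begin{lemma}\label{l.adm}
Let $P$ be $\ell$-admissible.
\begin{itemize}
\item[(1)] The convex hull of the exponents of $P$ is invariant under permutations.
\item[(2)] Substitute $(\zeta_i,\zeta_{i+1})=(\zeta,p\zeta)$ and call the other variables $\eta_1,\dots,\eta_{N-2}$. Then
$$
P=\Big(p^{i-1}\prod_{j<i}(\zeta^2-p^2\eta_j^2)\prod_{j\geq i}(\eta_j^2-p^4\zeta^2)\Big)^{\ell}\ \mathbf s^{\otimes\ell}\otimes P',
$$
with $\mathbf s$ in the positions $i,i+1$. Here $P'$ is independent of $i$, and is a polynomial in $\zeta$ whose coefficients are $\ell$-admissible in $\eta$.
\item[(3)] If $P\neq0$, it has degree at least $\ell(N-1)$ in each variable.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By (a), the two extreme exponents of $P$ on any $i$-line are exchanged by $s_i$.

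(2) After the substitution, the image of $D_i$ lies in the line of $\mathbf s$. So $P=\mathbf s^{\otimes\ell}\otimes P^{(i)}$ for some $P^{(i)}$. We have
$$
\Psi^3(\zeta,p\zeta,\eta)=p\zeta(\eta^2-p^4\zeta^2)\,\mathbf s\otimes u_0,\qquad \Psi^3(\eta,\zeta,p\zeta)=p^2\zeta(\zeta^2-p^2\eta^2)\,u_0\otimes\mathbf s.
$$
This determines the action on $\mathbf s\otimes u_0$ of the product of the two operators $R$ that move $\eta$ past $(\zeta,p\zeta)$. The same scalar occurs for $u_1$, since the $R_i$ commute with the interchange of $u_0$ and $u_1$. Therefore
$$
(\eta_i^2-p^4\zeta^2)^\ell P^{(i+1)}=p^\ell(\zeta^2-p^2\eta_i^2)^\ell P^{(i)}.
$$
In particular $(\eta_1^2-p^4\zeta^2)^\ell$ divides $P^{(1)}$. As $P^{(1)}$ satisfies the exchange relations in $\eta$, it is divisible by $\prod_j(\eta_j^2-p^4\zeta^2)^\ell$. The quotient is $P'$.

(3) By (1), the degree is the same in all variables. The claim is trivial for $N=1$ and follows from (a) for $N=2$. Let $N\geq3$ and suppose that the degree is less than $\ell(N-1)$. Then $P'$ has degree less than $\ell(N-3)$ in each $\eta_j$, so it vanishes by induction. By (b), $P$ is divisible by $z_2-p^2z_1$. By the exchange relations it is divisible by $\prod_{j>1}(z_j-p^2z_1)$, which has degree $2(N-1)$ in $\zeta_1$. Hence $P=0$.
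\end{proof}

\subsection{The minimal admissible polynomial}

Define operators on polynomials in $z$ by
$$
T_i(f+z_ig)=f+qz_{i+1}g\qquad\text{for}\ f,g\ \text{symmetric in}\ z_i,z_{i+1}.
$$
These are the Demazure--Lusztig operators, and they satisfy the braid relations. Let $\sigma_0$ consist of $\lceil N/2\rceil$ zeros followed by $\lfloor N/2\rfloor$ ones. Let $F_0=\prod(qz_j-z_i)$, over the pairs $i<j$ at which $\sigma_0$ has equal entries. For a rearrangement $\sigma$ of $\sigma_0$, let $w_\sigma$ be the shortest permutation taking $\sigma_0$ to $\sigma$, and $l(\sigma)$ its length. Consider
\begin{equation}\label{e.Psi}
\sum_\sigma p^{l(\sigma)}\Big(\prod_{\sigma_j=1}\zeta_j\Big)\,(T_{w_\sigma}F_0)\ u_\sigma.
\end{equation}
Put $\mathbf d=(0,1,\dots,N-1)$.

\begin{proposition}\label{p.Psi}
There is no nonzero homogeneous $1$-admissible polynomial of degree less than $\binom N2$. Those of degree $\binom N2$ are the multiples of \eqref{e.Psi}. Exactly one of them, $\Psi^N$, has coefficient $1$ at $\zeta^{\mathbf d}u_{\mathbf d}$. The functions
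$$
\psi_x=\Psi^N_{x+\mathbf d}/\zeta^{\mathbf d},\qquad x\in\F_2^N,
$$
are polynomials in $t_1,\dots,t_{N-1}$ with coefficients in $\mathbb Q(q)$, and vanish for odd $|x|$. At $t_{N-1}=0$ we have $\psi_{x0}=\psi_x$ and $\psi_{x1}=0$, for $x\in\F_2^{N-1}$.
\end{proposition}
\begin{proof}
We check (a) for \eqref{e.Psi}. If $(\sigma_i,\sigma_{i+1})=(0,1)$, then $T_{w_{s_i\sigma}}=T_iT_{w_\sigma}$, and (a) follows from
$$
\zeta_{i+1}(f+z_ig)\pm p\zeta_i(f+qz_{i+1}g)=(\zeta_{i+1}\pm p\zeta_i)(f\pm p^{-1}\zeta_i\zeta_{i+1}g).
$$
If $\sigma_i=\sigma_{i+1}$, then $T_iT_{w_\sigma}=T_{w_\sigma}T_j$ for some $s_j$ fixing $\sigma_0$. The $(-q)$-eigenspace of $T_i$ consists of the symmetric multiples of $qz_{i+1}-z_i$. So $T_jF_0=-qF_0$, and $T_{w_\sigma}F_0$ is such a multiple.

Let $P$ be $1$-admissible. By the exchange relations, its components with $a$ zeros and $b$ ones are determined by the one at $0^a1^b$. Divide this component by $\prod(qz_j-z_i)$, over $i<j\leq a$ and $a<i<j$. The quotient is invariant under $S_a\times S_b$. It has no pole along $qz_i=z_j$ for $i<j$, so it has no pole at all. It is also divisible by $\zeta_{a+1}\cdots\zeta_N$. Hence a nonzero component has degree at least
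$$
a(a-1)+b^2=\binom N2+\frac{(a-b)(a-b-1)}2.
$$
This proves the first two claims.

Taking coefficients in the last $N-k$ variables gives admissible polynomials in the first $k$. So every monomial of \eqref{e.Psi} has degree at least $\binom k2$ in $\zeta_1,\dots,\zeta_k$. This means that it is $\zeta^{\mathbf d}$ times a monomial in $t$. By Lemma \ref{l.adm}(3), the degree in $\zeta_N$ is then exactly $N-1$. The top coefficient is admissible of degree $\binom{N-1}2$, so by induction it is a nonzero multiple of $\Psi^{N-1}$. This gives the normalization and the values at $t_{N-1}=0$. The vanishing for odd $|x|$ follows from (b), as $\psi_x$ is homogeneous of degree $0$. Finally $l(\sigma)+\sum_{\sigma_j=1}j$ is constant, so only even powers of $p$ remain when $\psi_x$ is written in terms of $t$.
\end{proof}

By Example \ref{e.three}, the nonzero $\psi_x$ for $N=2,3$ are
\begin{equation}\label{e.small}
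\psi_{00}=1,\quad\psi_{11}=t_1,\qquad \psi_{000}=1-t_1^2t_2^2,\quad\psi_{110}=t_1(1-t_2^2),\quad\psi_{011}=t_2(1-t_1^2).
\end{equation}
For a chain $M=\{a_1<\dots<a_N\}$, let $\psi_x(M)$ be the value at $\zeta_j=q^{a_j/2}$, that is, at $t_j=q^{-(a_{j+1}-a_j+1)/2}$. For the empty chain it is $1$. Define
\begin{equation}\label{e.Phi}
\gamma(d)=\frac{\br d!!}{\br{d+1}!!},\qquad \Gamma(M)=\prod_{i<j}\gamma(a_j-a_i),\qquad \Phi_M(x)=\frac{\Gamma(M)\,\psi_x(M)}{\prod_{a\in M}\br{a-1}!!}.
\end{equation}

\begin{lemma}\label{l.contract}
Suppose that $a_{i+1}=a_i+1$, and let $M^-=M\setminus\{a_i,a_{i+1}\}$. For $x\in\F_2^{i-1}$ and $y\in\F_2^{N-i-1}$,
$$
\Gamma(M)\big(\psi_{x00y}(M)+\psi_{x11y}(M)\big)=\Gamma(M^-)\,\psi_{xy}(M^-).
$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{l.adm}(2) to $\Psi^N$. Then $P'$ is odd in $\zeta$ and has total degree $\binom{N-2}2+1$. By Proposition \ref{p.Psi} it is a constant times $\zeta\Psi^{N-2}$. By (a), the sum of the two components with $01$ and $10$ in the positions $i,i+1$ is $\zeta_{i+1}+p\zeta_i$ times a symmetric polynomial. So its values at $(\zeta,p\zeta)$ and at $(p\zeta,\zeta)$ differ by a fixed constant. Thus, for $t_i=p^2$,
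$$
\psi_{x00y}+\psi_{x11y}=\kappa\prod_{j<i}\Big(1-\frac{p^2z_j}{z_{i+1}}\Big)\prod_{j>i+1}\Big(1-\frac{p^2z_i}{z_j}\Big)\ \psi_{xy},
$$
with a constant $\kappa$ independent of $x,y$.

To find $\kappa$, take $x=0$, $y=0$ and $t_j=0$ for $j\neq i$. What remains on the left comes from the $i$-line through $\mathbf d$, whose extreme exponents are $\mathbf d$ and $s_i\mathbf d$. By (a) it equals $1+t_i$. Hence $\kappa=1+p^2=1/\gamma(1)$. The lemma follows from $\gamma(d)\gamma(d+1)=1/\br{d+2}$.
\end{proof}

\subsection{An integral over symmetric matrices}\label{s.sym}

From now on, in all integrals, $q$ is a prime power congruent to $1$ modulo $4$. Let $\fo=\F_q[[\varpi]]$, with fraction field $F$ and Haar measure of mass $1$. For $d\in F^*$, let $\rho(d)=\pm1$ be the quadratic character of its leading coefficient. The Hilbert symbol is
\begin{equation}\label{e.hilbert}
(d,d')=\rho(d)^{\ord d'}\rho(d')^{\ord d}.
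\end{equation}

For a symmetric $N\times N$ matrix $S$ with leading principal minors $\Delta_j\neq0$, put $d_j=\Delta_j/\Delta_{j-1}$. For $\nu,r\in\F_2^N$ consider the power series in $t$
$$
\Omega_{\nu,r}=\int\prod_j\rho(d_j)^{r_j}(p^j\zeta_j)^{\ord d_j}\,dS=\int\prod_j\rho(d_j)^{r_j}\prod_{j<N}(qt_j)^{\ord\Delta_j}\,dS.
$$
The domain is the set of symmetric $S\in\GL_N(\fo)$ with $\ord d_j\equiv\nu_j$ for all $j$.

These are values of Hironaka's spherical functions, and the reduction to rank two below follows her method for functional equations \cite{Hi}. A splitting into two factors is in the spirit of Jacquet's conjecture on orthogonal periods; compare \cite{CO} for $N=3$.

\begin{proposition}\label{p.sym}
Put $x_j=r_j+\nu_1+\dots+\nu_{j-1}$ for odd $j$ and $x_j=r_j+\nu_1+\dots+\nu_j$ for even $j$. Put $x'=x+\nu$. Then
$$
\Omega_{\nu,r}=\frac{\br1^N\,\psi_x\,\psi_{x'}}{\prod_{i<j}(1-p^2z_i/z_j)}.
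$$
\end{proposition}
\begin{proof}
Set
$$
P=\br1^{-N}\prod_{i<j}(z_j-p^2z_i)\sum_{\nu,r}\Omega_{\nu,r}\ u_{x+\mathbf d}\otimes u_{x'+\mathbf d}.
$$
We must show that $P=\Psi^N\otimes\Psi^N$. Condition (b) holds for $P$ by construction.

\textbf{Step 1: binary forms.} Let $S={\rm diag}(\alpha,\alpha')$ over $F$, with $n=\ord\alpha'-\ord\alpha\geq0$ and $\varepsilon=\rho(\alpha\alpha')$. Every nondegenerate binary form is $\GL_2(\fo)$-equivalent to such a form. Let $W_{r_1r_2}(\zeta_1,\zeta_2)$ be the average of $\rho(d_1)^{r_1}\rho(d_2)^{r_2}\zeta_1^{\ord d_1}(p\zeta_2)^{\ord d_2}$ over the $\GL_2(\fo)$-orbit of $S$. Then
\begin{equation}\label{e.eps}
W_{r_1+1,r_2+1}=\varepsilon W_{r_1r_2}.
\end{equation}
We drop a common factor, which is a constant times $(\zeta_1\zeta_2)^{\ord\alpha}$. Modulo squares of units, the distribution of $d_1$ is proportional to an atom of mass $p^2$ at $\alpha$ plus the distribution of $\alpha y^2+\alpha'$ for $y\in\fo$. The atom and the $y$ with $2\ord y<n$ contribute to $W_{r_10}$ the term
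$$
\rho(\alpha)^{r_1}\Big(p^2\zeta_2^n+(1-p^2)\sum_{0\leq2j<n}\zeta_1^{2j}\zeta_2^{n-2j}\Big).
$$
The remaining $y$ contribute $\zeta_1^n$ times
$$
p\,\rho(\alpha')^{r_1}\ \ (n\ \text{odd}),\qquad -p^2\rho(\alpha)\ \ (n\ \text{even},\ r_1=1),\qquad 1+(1+\varepsilon)\frac{t_1-p^2}{1-t_1}\ \ (n\ \text{even},\ r_1=0).
$$
For even $n$ we used that the reduced quadratic polynomial has $1+\varepsilon$ simple roots and quadratic character sum $-\rho(\alpha)$. Near each root its values are equidistributed by Hensel's lemma.

Put $h_k=(z_1^{k+1}-z_2^{k+1})/(z_1-z_2)$ for $k\in\mathbb Z$, so that $h_k=z_1^k+z_2h_{k-1}$. Adding the contributions gives, for $n=2k+1$,
$$
W_{00}=(\zeta_2+p\zeta_1)(h_k-p\zeta_1\zeta_2h_{k-1}),\qquad W_{10}=\rho(\alpha)W_{00}(\varepsilon\zeta_1,\zeta_2),
$$
and for $n=2k$,
$$
W_{00}=\frac{\zeta_2+\varepsilon p\zeta_1}{\zeta_2-p\zeta_1}\big(h_k-(1+\varepsilon)p\zeta_1\zeta_2h_{k-1}+\varepsilon p^2z_1z_2h_{k-2}\big),\qquad W_{10}=\rho(\alpha)(z_2-p^2z_1)h_{k-1}.
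$$

\textbf{Step 2: condition (a) on each $i$-line.} Let $\GL_2(\fo)$ act on the basis vectors $i,i+1$. It preserves $dS$ and the $d_j$ with $j\neq i,i+1$. It acts naturally on the binary Schur complement, whose pivots are $d_i,d_{i+1}$. On an $i$-line, the orders of $\Delta_{i-1}$ and $\Delta_{i+1}$ are fixed, so this binary form lies in finitely many orbits. Hence the part of $\Omega$ on the line is a finite linear combination of the expressions of Step 1. We rename $i,i+1$ as $1,2$.

In one of the vectors $x+\mathbf d$, $x'+\mathbf d$, the two entries differ exactly when $r_1=r_2$. Changing both entries adds $(1,1)$ to $\nu$ and fixes $r$. In the other vector they differ exactly when $r_1+r_2\equiv n$. Changing both adds $(1,1)$ to $\nu$ and to $r$. By \eqref{e.eps}, the nonzero coordinates in the eigenbasis of $D_i^{\otimes2}$ are therefore constant multiples of the following, with $\eta=\pm1$:
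$$
\begin{array}{l|l|l}
\text{case}&\text{coordinate}&\text{eigenvalue}\\ \hline
n\ \text{odd}&W_{00}(\eta\zeta_1,\zeta_2)&(z_2-p^2z_1)(\zeta_2+\eta p\zeta_1)\\
n\ \text{even},\ r_1\neq r_2&W_{10}(\zeta_1,\zeta_2)&(z_2-p^2z_1)^2\\
n\ \text{even},\ r_1=r_2&W_{00}(\eta\zeta_1,\zeta_2)&(\zeta_2+\eta p\zeta_1)(\zeta_2+\varepsilon\eta p\zeta_1)
\end{array}
$$
In each row, Step 1 shows that $z_2-p^2z_1$ times the coordinate is the eigenvalue times a symmetric Laurent polynomial. The product of the other factors $z_k-p^2z_j$ is symmetric in the two variables. So on each $i$-line, $P$ is $D_i^{\otimes2}$ applied to a symmetric Laurent polynomial.

\textbf{Step 3: identification.} As in Lemma \ref{l.adm}(1), the convex hull of the exponents of the series $P$ is invariant under permutations. Now $P$ is $\zeta^{2\mathbf d}$ times a power series in $t$. So the exponent of $\zeta_1$ is at least $0$ and that of $\zeta_N$ is at most $2N-2$. By symmetry all exponents lie between these bounds. Hence $P$ is a $2$-admissible polynomial of degree at most $2N-2$ in $\zeta_N$.

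The coefficient of $\zeta_N^{2N-2}$ comes from the matrices for which $\Delta_{N-1}$ is a unit. There $d_N$ is Haar distributed once the entries other than $S_{NN}$ are fixed. Its integral over the units gives $\br1$ if $\nu_N=r_N=0$, and $0$ otherwise. By induction and Proposition \ref{p.Psi}, this coefficient equals that of $\Psi^N\otimes\Psi^N$. The difference $P-\Psi^N\otimes\Psi^N$ then vanishes by Lemma \ref{l.adm}(3).
\end{proof}

\section{Mirror symmetry for twisted covers}\label{s.proof}

\subsection{Twisted stringy E-functions}\label{s.twisted}

Let $su\in C$ be a Jordan decomposition. On $\overline C$ the semisimple part is a fixed polynomial in the element, so $\overline C$ is a homogeneous fibre bundle over the class of $s$. Thus $X$ is \'etale locally the product of a smooth variety and a normal cover of a nilpotent orbit closure. It has Gorenstein canonical singularities \cite{Be,Na}.

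Write $\beta=\sum_l(f_l,g_l)$. Take a resolution $W\to X$ with a simple normal crossing divisor $\bigcup_j\mathcal D_j$ containing the exceptional locus and the zeros and poles of all $f_l,g_l$. Write $K_{W/X}=\sum a_j\mathcal D_j$. For a vector $\mathbf k=(k_j)$ of nonnegative integers with support $J$, let $T_{\mathbf k}$ be the product of the punctured normal bundles of the $\mathcal D_j$, $j\in J$, over the open stratum $\mathcal D_J^0$. Each of our functions $f$ has an order $\mathbf k(f)=\sum k_j\ord_{\mathcal D_j}f$ and a leading term $\bar f$, which is a unit on $T_{\mathbf k}$. Let $T'_{\mathbf k}\to T_{\mathbf k}$ be the double cover defined by the square root of $\prod_l\bar f_l^{\,\mathbf k(g_l)}\bar g_l^{\,\mathbf k(f_l)}$. We set
$$
\Est(X,\beta)=\sum_{\mathbf k}\big({\rm E}(T'_{\mathbf k})-{\rm E}(T_{\mathbf k})\big)\,q^{-\sum_jk_j(a_j+1)},\qquad q=uv.
$$
The cover depends only on the support and the parities of $\mathbf k$, so this is a finite sum of geometric series. For the empty sum of symbols it is Batyrev's formula. It is the form on a resolution of the twisting used for orbifolds in \cite{HT,GWZ}.

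Spread all the data out over a finitely generated ring $\Lambda\subset\C$ containing $\frac12$ and $\sqrt{-1}$. We enlarge $\Lambda$ whenever needed. For $\Lambda\to\F_q$, give $X(\fo)$ the measure $d\mu$ defined by local generators of the canonical sheaf. View $\beta$ as the function $\prod_l(f_l,g_l)$ with values $\pm1$, defined almost everywhere.

\begin{lemma}\label{l.katz}
Let $f\in\mathbb Q(q)$. If $q^{\dim X}\int_{X(\fo)}\beta\,d\mu=f(q)$ for every $\Lambda\to\F_q$, then $\Est(X,\beta)=f(uv)$, for all choices made above.
\end{lemma}
\begin{proof}
Compute the integral on $W(\fo)$. The points with contact orders $\mathbf k$ and a given leading term in $T_{\mathbf k}(\F_q)$ have $\mu$-measure $q^{-\dim X-\sum k_j(a_j+1)}$. By \eqref{e.hilbert}, the value of $\beta$ there is the number of rational points in the fibre of $T'_{\mathbf k}$, minus $1$. So $f(q)$ equals the defining sum, with point counts in place of E-polynomials.

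Clear the denominators. Katz's theorem \cite{Ka} says that an integral combination of varieties over $\Lambda$ whose point count vanishes for every $\Lambda\to\F_q$ has E-polynomial zero. This gives the equality. Two presentations of $\beta$ agree on a dense open subscheme over a larger $\Lambda$, so they give the same integral.
\end{proof}

\subsection{Jacobson--Morozov resolutions}

Let $\lambda$ be an orthogonal or symplectic partition in which $k$ has multiplicity $\mu_k$. An $\mathfrak{sl}_2$-triple of type $\lambda$ grades the standard representation $\bigoplus V_k$ and the Lie algebra $\fz=\bigoplus\fz_k$. For $k\geq0$ we have $n_k:=\dim V_{\pm k}=\mu_{k+1}+\mu_{k+3}+\cdots$.

Let $S_0$ be the form on $V_0$. An element of $\fz_2$ consists of a form $S_1$ of the opposite symmetry on $V_{-1}$ and of maps $B_k:V_{-k}\to V_{-k+2}$ for $k\geq2$. Put $S_k=B_k^TS_{k-2}B_k$. For a generic element, the quadratic space $E_i$ of the block of length $k$ is the orthogonal complement of the image of $B_{k+1}$ in $(V_{-k+1},S_{k-1})$. Put
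$$
\phi_{\nu,r}=\prod_iw_i^{\epsilon_i}\rho(\delta_i)^{r_i}\quad\text{if}\ \ord\delta_i\equiv\nu_i\ \text{for all}\ i,
$$
and $\phi_{\nu,r}=0$ otherwise. Here $w_i=\pm1$ is the Hasse invariant over $F$. Define
$$
J_\lambda(\nu,r)=\frac1{\prod_{k\geq0}\br{n_k}!}\int\phi_{\nu,r}\prod_{k\geq1}|\det S_k|^{\mu_k/2}\ dS_0\,dS_1\prod_kdB_k,
$$
where all matrices have entries in $\fo$ and $S_0$ is invertible over $\fo$. For a smooth group $K$ over $\fo$, write $\vol K=q^{-\dim K}|K(\F_q)|$. Thus $\vol\GL_c=\br c!$.

\begin{lemma}\label{l.JM}
Let $\pi'$ be the part of $\pi(C)$ coming from the eigenvalues other than $\pm1$. Then
$$
\int_{X(\fo)}\beta\,d\mu=\frac{\vol G}{\prod_{c\in\pi'}\br c!}\sum J_{\lambda^+}(\nu^+,r^+)\,J_{\lambda^-}(\nu^-,r^-),
$$
where the sum is over $(\nu,r)\in A\times\F_2^I$ with $(\nu,r|_A)\in L(H,\omega)$.
\end{lemma}
\begin{proof}
Let $\hat G$ be the full isometry group. The centralizer of $s$ in $\hat G$ is a product of two isometry groups and of general linear groups. In the first two factors take the Jacobson--Morozov parabolic subgroup and $\fz_{\geq2}$. In the others take a polarization of $\log u$, with Levi factor $\prod_{c\in\pi'}\GL_c$, and its nilradical. Let $P$ and $\mathfrak n$ be the products. Then
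$$
Y=G\times^{P\cap G}\mathfrak n\longrightarrow\overline C,\qquad[g,y]\longmapsto gs\exp(y)g^{-1},
$$
is a resolution.

The class $C$ has a volume form, defined and invariant up to sign. Its square generates $2K_X$, since the boundary of $C$ has codimension at least $2$. On $Y$ this form vanishes like the Pfaffian of the Kirillov form on $\fz_{-1}$, taken in the two isometry factors \cite{Ra,Pa}. That Pfaffian is a relative invariant on $\fz_2$ with character
$$
\det\fz_1=\prod_{k\geq1}(\det V_k)^{n_{k-1}-n_{k+1}}=\prod_{k\geq1}(\det V_k)^{\mu_k}.
$$
As $\fz_2$ has a dense orbit, it is a constant multiple of
\begin{equation}\label{e.Pf}
\prod_{k\geq1}(\det S_k)^{\mu_k/2}.
\end{equation}

Both $X$ and $Y$ are proper over $\overline C$, and $X$ is an $A/H$-torsor over $C$. So our integral is the integral over $Y(\fo)$ of the absolute value of \eqref{e.Pf}, times $\beta$, times the number of $F$-points in the fibre of $X$. Let $\nu=(\ord\delta_i)$ modulo $2$. That number is $0$ if $\nu\notin H$, and $\sum_{r\in(A/H)^*}\prod\rho(\delta_i)^{r_i}$ if $\nu\in H$. By \eqref{e.hilbert},
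$$
\prod_{i<j}(\delta_i,\delta_j)^{\omega_{ij}}=\prod_i\rho(\delta_i)^{\sum_j\omega_{ij}\nu_j}.
$$
Hence $\beta$ times the number of points is $\sum_{(\nu,r)\in L(H,\omega)}\phi_{\nu,r}$.

The $\hat G(\fo)$-orbits on $(\hat G/P)(\fo)$ are classified by the isometry classes of the two unimodular forms $S_0^\pm$. The only condition is that $\det S_0^+\det S_0^-$ be a square in the orthogonal case. An orbit has measure $\vol\hat G$ divided by the volume of the Levi factor of a stabilizer. Also, $\br{n_0}!/\vol{\rm Isom}(S_0)$ is the measure of the set of matrices equivalent to $S_0$. This proves the formula for $\Sp_{2n}$.

In the orthogonal case with $I\neq\emptyset$, we have $\hat G/P=G/(P\cap G)$, and $\prod\delta_i=\det S_0^+\det S_0^-$ modulo squares. Each $r\in A^*$ has two lifts to $\F_2^I$. Their terms cancel on the excluded forms, and give the factor $2=\vol\hat G/\vol G$ on the others. If $I=\emptyset$, then $P\subset G$ and no such factor occurs.
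\end{proof}

\subsection{The integral attached to a partition}

\begin{proposition}\label{p.J}
With $(M,M')$ as in \eqref{e.rule} and $(x,x')$ as in \eqref{e.xi},
$$
J_\lambda(\nu,r)=\frac{\Phi_M(x)\,\Phi_{M'}(x')}{\prod_{c\in\pi(\lambda)}\br c!}.
$$
\end{proposition}
\begin{proof}
We use the following consequence of homogeneity. If $f$ is a product of powers of norms on $\fo^d$ and is homogeneous of degree $a\geq0$, then for $b\geq0$
\begin{equation}\label{e.hom}
\int f(y)\|y\|^b\,dy=\frac{\br{d+a}}{\br{d+a+b}}\int f(y)\,dy.
\end{equation}

\textbf{Step 1: the maps $B_k$.} Starting from the largest $k$, make $B_k$ upper triangular by an element of $\GL_{n_{k-2}}(\fo)$. Absorb this element into $B_{k-2}$, or at the end into $S_0$ or $S_1$; this preserves the measures. The absolute values of the diagonal entries $b_{k,j}$ are independent. The $j$-th one is distributed as the norm of a vector in $\fo^{n_{k-2}-j+1}$. Now $\det S_k$ is the leading minor of size $n_k$ of $S_0$ or $S_1$, multiplied by the $b_{l,j}^2$ with $2\leq l\leq k$, $l\equiv k$ and $j\leq n_k$. The function $\phi_{\nu,r}$ no longer depends on the $B_k$.

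Let $a$ be the index of the $j$-th row of $\lambda$ of length $\equiv l+1$. The exponent of $|b_{l,j}|$ in the integrand is the number of rows of length $k\equiv l$ with $l\leq k<\lambda_a$. Adding $n_{l-2}-j+1$ to it gives $c_{l-1}-a+1$. By \eqref{e.hom}, $b_{l,j}$ contributes $\br{n_{l-2}-j+1}/\br{c_{l-1}-a+1}$. The numerators multiply to $\prod_{k\geq0}\br{n_k}!/\br{\mu_{k+1}}!$. Hence
\begin{equation}\label{e.split}
J_\lambda(\nu,r)=\frac{I_{\rm sym}\,I_{\rm alt}}{\mathcal H_\lambda},\qquad \mathcal H_\lambda=\prod_a\ \prod_{\substack{1\leq k\leq\lambda_a\\ k\equiv\lambda_a}}\br{c_k-a+1}.
\end{equation}
Here $I_{\rm sym}$ and $I_{\rm alt}$ are the integrals over the symmetric and the alternating one of $S_0,S_1$. Their integrands are the above powers of leading minors, multiplied by $\phi_{\nu,r}$ in the case of $I_{\rm sym}$.

In Steps 2 and 3 we assume that $\lambda$ is orthogonal.

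\textbf{Step 2: the symmetric integral.} Let $\cG=\{a_1<\dots<a_N\}$ be the chain of rows of odd length. The exponent of $|\Delta_j|$ in $I_{\rm sym}$ is $(a_{j+1}-a_j-1)/2$. This is the weight in $\Omega$ at $\zeta_j=q^{a_j/2}$, where the series converges absolutely.

The space $E_i$ is diagonalized by the $d_j$ with $a_j$ in the $i$-th block. By \eqref{e.hilbert}, $w_i=\prod_j\rho(d_j)^{\nu_i+\ord d_j}$ over these $j$. Therefore $I_{\rm sym}=\sum\Omega_{\tilde\nu,\tilde r}$. The sum is over the $\tilde\nu\in\F_2^N$ with block sums $\nu_i$, and $\tilde r_j=r_i+\epsilon_i(\nu_i+\tilde\nu_j)$.

Let $\tilde x,\tilde x'$ be the vectors of Proposition \ref{p.sym} for $(\tilde\nu,\tilde r)$. Fix a block $i$, consisting of $a_f,\dots,a_g$. For $f-1\leq j\leq g$ put $\kappa_j=r_i+\epsilon_i\nu_i+\tilde\nu_1+\dots+\tilde\nu_j$. Then, for $f\leq j\leq g$,
$$
(\tilde x_j,\tilde x'_j)=(\kappa_{j-1},\kappa_j)\ \text{ if }j+\epsilon_i\text{ is odd},\qquad(\tilde x_j,\tilde x'_j)=(\kappa_j,\kappa_{j-1})\ \text{ otherwise}.
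$$
The outer values are $\kappa_{f-1}=\xi_{2i-1}$ and $\kappa_g=\xi_{2i}$. They are distributed between the two vectors by the rule \eqref{e.rule}, up to a global interchange of $M$ and $M'$. Each inner value $\kappa_j$ is summed freely, and occupies the positions $j,j+1$ of one vector. Repeated use of Lemma \ref{l.contract} gives
$$
I_{\rm sym}=\frac{\br1^N\ \Gamma(M)\psi_x(M)\ \Gamma(M')\psi_{x'}(M')}{\Gamma(\cG)^2\prod_{i<j}\br{a_j-a_i+1}}.
$$

\textbf{Step 3: the remaining factor.} We have $\br{d+1}\gamma(d)^2=\gamma(d)/\gamma(d-1)$. In view of \eqref{e.cols} and \eqref{e.split}, it remains to prove
\begin{equation}\label{e.scalar}
\frac{\br1^NI_{\rm alt}}{\mathcal H_\lambda}\prod_{i<j}\frac{\gamma(a_j-a_i-1)}{\gamma(a_j-a_i)}=\prod_{k\ \rm even}\frac1{\br{c_k}!!}\ \prod_{k\ \rm odd}\frac1{\br{c_k-1}!!}.
\end{equation}
Both sides are $1$ for the empty partition. We remove the longest rows and compare the factors lost by the two sides. All products below are over $1\leq k\leq\lambda_1$.

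If $\lambda_1$ is odd, remove the first row. This does not change $I_{\rm alt}$, and $\mathcal H_\lambda$ loses $\prod_{k\ \rm odd}\br{c_k}$. The factors with $i=1$ telescope over each block, and $\gamma(0)=1/\br1$. So the left side loses
$$
\prod_{k\ \rm even}\gamma(c_k-1)\prod_{k\ \rm odd}\frac1{\br{c_k}\gamma(c_k-1)}=\prod_{k\ \rm even}\frac{\br{c_k-1}!!}{\br{c_k}!!}\prod_{k\ \rm odd}\frac{\br{c_k-2}!!}{\br{c_k-1}!!},
$$
as does the right side.

If $\lambda_1$ is even, remove the first two rows. We have $I_{\rm alt}=\int\prod_{k\ \rm odd}|{\rm Pf}_{n_k}|^{\mu_k}dS_1$, where ${\rm Pf}_n$ is the leading Pfaffian of size $n$. (Such integrals were studied in \cite{HS}.) Let $y\in\fo^{n_1-1}$ be the first row of $S_1$, seen as a linear form on the span of the other basis vectors. Given $y$, the restriction $S'$ of $S_1$ to $\ker y$ is Haar distributed. In a basis adapted to the induced flag, expansion along the first row gives
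$$
|{\rm Pf}_n(S_1)|=\|(y_1,\dots,y_{n-1})\|\cdot|{\rm Pf}_{n-2}(S')|.
$$
By \eqref{e.hom} and $n_k+n_{k+1}=c_{k+1}$, the integral $I_{\rm alt}$ loses $\prod_{k\ \rm odd}\br{c_{k+1}-1}/\br{c_k-1}$. The product $\mathcal H_\lambda$ loses $\prod_{k\ \rm even}\br{c_k}\br{c_k-1}$. So the left side loses $\prod_{k\ \rm even}\br{c_k}^{-1}\prod_{k\ \rm odd}\br{c_k-1}^{-1}$, as does the right side. This proves \eqref{e.scalar}.

\textbf{Step 4: symplectic partitions.} Let $\lambda$ be symplectic. Adding a first column of odd length $c_0>c_1$ gives an orthogonal partition $\hat\lambda$ with $\pi(\hat\lambda)=\pi(\lambda)$. It has one more block, with ends $c_1+1$ and $c_0$. For this block take $\epsilon_{m+1}=r_{m+1}=0$ and $\nu_{m+1}=\nu_1+\dots+\nu_m$. The last condition is automatic, as $S_0$ is unimodular. We let $c_0\to\infty$ in \eqref{e.split}.

The integrand of $I_{\rm sym}(\hat\lambda)$ is that of $I_{\rm sym}(\lambda)$, evaluated on the upper left corner. Suppose that this corner has corank $d$ modulo $\varpi$. The whole matrix is invertible exactly when a $d\times(c_0-c_1)$ block has full rank and a uniformly distributed symmetric matrix of size $c_0-c_1-d$ is invertible. The probability of this tends to $\prod_{j\ \rm odd}\br j$. Next, $I_{\rm alt}(\hat\lambda)$ contains the factor $|{\rm Pf}|^{c_0-c_1}$, so it tends to $I_{\rm alt}(\lambda)$. Finally $\mathcal H_{\hat\lambda}/\mathcal H_\lambda\to\prod_{j\geq1}\br j$. Hence
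$$
J_{\hat\lambda}\longrightarrow J_\lambda\Big/\prod_{j\geq1}\br{2j}.
$$

The chains of $\hat\lambda$ are $M$ and $M'\cup\{c_0\}$, with vectors $x$ and $(x',0)$. As $M'$ has equally many even and odd elements, $\prod_{a\in M'}\gamma(c_0-a)\to1$. By Proposition \ref{p.Psi},
$$
\Phi_{M'\cup\{c_0\}}(x',0)\longrightarrow\Phi_{M'}(x')\Big/\prod_{j\geq1}\br{2j}.
$$
So the symplectic case follows from the orthogonal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.formula}]
Insert Proposition \ref{p.J} into Lemma \ref{l.JM}. A term vanishes unless its vector has even weight on all four chains. So the sum runs over the $x\in\V$ with $\iota(x)\in L(H,\omega)$. Now apply Lemma \ref{l.katz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mirror}(1)]
The groups $G$ and ${}^LG$ have the same dimension and E-polynomial. By Section \ref{s.map}, the two twisted covers have the same dimension, the same multiset $\pi$ and the same four chains. Since $\theta\iota={}^L\iota$, the two sums in Theorem \ref{t.formula} run over the same subspace of $\V$.
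\end{proof}

\section{Nilpotent orbits and B-fields}\label{s.nilp}

In this section $C$ is unipotent and $\epsilon=0$. Let $(M,M')$ be the chains of $\lambda=\lambda^+$. The second row of the array is $(\{1\},\emptyset)$ for $\Sp_{2n}$ and $(\emptyset,\emptyset)$ for $\SO_{2n+1}$. So the chains of ${}^L\lambda^+$ and ${}^L\lambda^-$ are
$$
(M,\{1\}),\ (M',\emptyset)\quad\text{if}\ G=\Sp_{2n},\qquad\qquad(M,\emptyset),\ (M',\emptyset)\quad\text{if}\ G=\SO_{2n+1}.
$$
By \eqref{e.rule}, all these pairs have ${}^L\epsilon=0$. In the pair $(M,\{1\})$, the first end is the one in $\{1\}$.

\subsection{Normalizations of orbit closures}

For a chain $M=\{a_j\}$, let $\V_M^{\rm ev}$ (resp.\ $\V_M^{\rm odd}$) be spanned by the indicator vectors of the pairs $\{a_j,a_{j+1}\}$ with $j$ even (resp.\ odd). When $\epsilon=0$, we read from \eqref{e.xi} that
\begin{equation}\label{e.pol}
\nu=0\iff\xi_{2i-1}=\xi_{2i}\ \text{for all}\ i,\qquad r=0\iff\xi_1=0\ \text{and}\ \xi_{2i}=\xi_{2i+1}\ \text{for all}\ i.
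\end{equation}
Moreover, $e_{2i}$ and $e_{2i+1}$ are then consecutive elements of one chain.

\begin{proof}[Proof of Theorem \ref{t.mirror}(2)]
The normalization corresponds to $L=A\oplus0$. For $\Sp_{2n}$ we have $e_1\in M$, so \eqref{e.pol} gives $L=\iota(\V_M^{\rm ev}\oplus\V_{M'}^{\rm odd})$. By \eqref{e.pol} on the dual side, ${}^L\iota$ maps both summands into ${}^LA^*$. Hence ${}^LH=0$, and the mirror is the largest equivariant cover of ${}^LC$, with no B-field.

For $\SO_{2n+1}$ we have $e_1\in M'$ and $e_{2m}\in M$, so $L=\iota(\V_M^{\rm odd}\oplus\V_{M'}^{\rm ev})$. On the dual side the first summand is $\{\nu^+=0\}$ and the second is $\{r^-=0\}$. Hence ${}^LH$ is spanned by the blocks of ${}^L\lambda^-$, and ${}^L\omega=0$.
\end{proof}

\begin{example}
The partition $[2,1^{2n-2}]$ has chains $\{1\}$ and $\{1,2n\}$, and we recover Example \ref{e.min}. The non-special orthogonal partition $[2^{2b},1^{2l+1}]$, with $b\geq1$, has chains $\{2b+2l+1\}$ and $\{2b+1\}$. The mirror of its orbit closure is the smooth variety $\Sp_{4b+2l}/(\Sp_{2b+2l}\times\Sp_{2b})$.
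\end{example}

\subsection{Special orbits}\label{s.special}

Let $\lambda$ be a reduced symplectic partition whose multiplicities are all even. This includes the rigid special partitions \cite[Section 2.4]{FRW}. Then $e_k\equiv k$, so $M'=\emptyset$ and ${}^LC$ is unipotent. Its column lengths are $c_k+(-1)^{k+1}$ for $k\leq2m+1$. This is the Springer dual partition; compare the proof of \cite[Lemma 2.3]{FRW}.

Here $\V=\V_M^{\rm ev}\oplus\V_M^{\rm odd}$. By \eqref{e.pol}, $\iota$ identifies these summands with $A$ and $A^*$, while ${}^L\iota$ identifies them with ${}^LA^*$ and ${}^LA$. Thus the untwisted cover given by $H$ is mirror to the untwisted cover given by $H^\perp$. For $H=0$ this is part (i) of \cite[Conjecture 1.10]{FRW}.

Part (ii) of that conjecture concerns induced covers. Let $X_0$ be a normal cover of a nilpotent orbit closure in the Levi factor of a parabolic subgroup $P$ with nilradical $\mathfrak u$. The variety $G\times^P(\mathfrak u\times X_0)$ is a Zariski locally trivial bundle over $G/P$. It is crepant over the induced cover, since both canonical sheaves are generated by the top power of the symplectic form. So the induced cover has stringy E-function ${\rm E}(G/P)\,q^{\dim\mathfrak u}\,\Est(X_0)$. As ${\rm E}(G/P)={\rm E}({}^LG/{}^LP)$, part (ii) follows from part (i).

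\begin{remark}
The case $H=A$ contradicts the negative assertions of \cite[Proposition 1.9]{FRW}. These rest on the discrepancies for $[2^{2r},1^{2l}]$ given in \cite[Proposition 5.9]{FRW}, which need a correction. By \eqref{e.Pf}, the determinantal divisor has discrepancy $l$ rather than $2l$. Its pull-back also contributes to the later exceptional divisors. For $r=1$ the two discrepancies are thus $l$ and $2l+2$. With these values, the sum in \cite[Proposition 5.14]{FRW} becomes
$$
\frac{(q^{l+1}+1)(q^{l+3}-1)(q^{2l+4}-1)q^{2l+3}}{(q^2-1)(q^{2l+3}-1)}.
$$
This is the function found in \cite[Proposition 5.12]{FRW} for the double cover of the dual orbit.
\end{remark}

\subsection{A cover with no untwisted mirror}

\begin{proof}[Proof of Proposition \ref{p.negative}]
The partition $[4,2,1^2]$ is reduced, with ends $1,1,2,2,5$. Its chains are $M=\{1,2,5\}$ and $M'=\{1,2\}$, and the orbit has dimension $24$. Put $\tau=q^{-1}$. By \eqref{e.small},
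$$
\psi_{000}(M)=1-\tau^6,\quad\psi_{110}(M)=\tau-\tau^5,\quad\psi_{011}(M)=\tau^2-\tau^4,\qquad\psi_{00}(M')=1,\quad\psi_{11}(M')=\tau.
$$
The vectors of $\V$ with $\nu=0$ are $(000,00)$ and $(110,11)$. So Theorem \ref{t.formula} gives
$$
\Est(X)=\Xi\cdot(1+\tau^2-2\tau^6),\qquad\Xi=q^{24}\frac{\br6\br8}{\br2^2\br5}.
$$
This function has poles at the primitive fifth roots of unity.

Suppose that an untwisted cover $X'$ of a class $C'\subset\SO_9$ has the same stringy E-function. Comparing degrees gives $\dim C'=24$, so the centralizer has dimension $12$. List the ends of $C'$, together with $c$ and $c+1$ for each $c\in\pi(C')$. By Lemma \ref{l.chains}(3), this list has $\sum\lfloor e/2\rfloor=4$ and $\sum\binom e2=12$. Its entries greater than $1$ are therefore
$$
(5,2,2),\qquad(4,4),\qquad(4,3,3)\qquad\text{or}\qquad(3,3,3,3).
$$
In each case the chains have at most three elements. By \eqref{e.small} and \eqref{e.Phi}, a pole at a primitive fifth root of unity requires a chain containing $1$ and $5$. That chain must be $\{1,2,5\}$, and there are two possibilities for the second entry $2$.

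\textbf{Case 1:} $\pi(C')=\{1\}$. Then $\Est(X')/\Xi$ is $1+\tau$ times a sum of values $\psi_x(M)$ that includes $\psi_{000}(M)$. Its coefficient of $\tau$ is positive, a contradiction.

\textbf{Case 2:} there is a chain $\{1,2\}$. Then $C'$ has Jordan types $[3,1^4]$ at $1$ and $[1^2]$ at $-1$. Now $\Est(X')/\Xi$ is the sum of $\psi_x(M)\psi_{x'}(M')$ over the $(x,x')$ with $\iota(x,x')\in H\oplus H^\perp$. The coefficient of $\tau$ must vanish, so neither $(110,00)$ nor $(000,11)$ occurs. By \eqref{e.pol}, $\iota(110,00)\in A$ and $\iota(000,11)\in A^*$. Hence their sum $(110,11)$ does not occur either. Among the remaining terms only $1-\tau^6$ involves $\tau^6$. So the coefficient of $\tau^6$ is $-1$ rather than $-2$, again a contradiction.
\end{proof}

\end{document}
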